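\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{{\bf D}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\tL}{\widetilde\Lambda}
\DeclareMathOperator{\diag}{diag}
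\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Convergent expansions for spectral bands]{Convergent expansions for the spectral bands of a periodic elastic waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract}: We consider a periodic chain of elastic bodies joined by ligaments or apertures of size $h$. For small $h$, its band functions are exactly the eigenvalues of Hermitian matrices given by convergent series in $h$ and $h^2\ln h$. This yields the optimal remainder $O(h^2)$ in the formula of Bakharev and Taskinen. The logarithm is absent for apertures and does occur for ligaments. We also give estimates which are uniform up to frequencies of order $1/h$ and show that the spectrum has at least $c/h$ gaps.}

\section{Introduction}

We study time-harmonic waves in an infinite periodic elastic waveguide $\Pi_h$ with a traction-free surface. The waveguide is a chain of congruent bodies. Two neighbours communicate only through a junction of size $h$, which is a short cylindrical ligament (the case $a=1$) or an aperture in a common face (the case $a=0$). The spectrum is a union of bands,
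\begin{equation}\label{bands}
\Sigma^h=\bigcup_{k\ge1}\Upsilon_k^h,\qquad \Upsilon_k^h=\{\Lambda_k^h(\eta):\eta\in[0,2\pi)\}.
\end{equation}
As $h\to0$, the band $\Upsilon_k^h$ shrinks to the $k$th eigenvalue $\lambda_k$ of a single free body $\varpi_0$.

For waveguides of this type, Nazarov, Ruotsalainen and Taskinen \cite{NRT1,NRT2} located $\Upsilon_k^h$ within a distance $O(h)$ of $\lambda_k$, and concluded that the number of gaps tends to infinity. Bakharev and Taskinen \cite[Theorem 4.1]{BT} found the first correction term:
\begin{equation}\label{old}
|\Lambda_k^h(\eta)-\lambda_k-h\Lambda_k'(\eta)|\le C_kh^{3/2}.
\end{equation}
Their proof is written for simple $\lambda_k$ and does not specify $C_k$. To our knowledge, \eqref{old} is the most precise result so far for this problem.

We replace \eqref{old} by an exact formula. Theorem \ref{main} contains the following statement.

\medskip
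{\it If $\lambda_k$ is simple and $h$ is small, then
\begin{equation}\label{series}
\Lambda_k^h(\eta)=\lambda_k+h\sum_{n,l\ge0}h^n(h^2\ln h)^l\,\bE_{nl}(\eta),
\end{equation}
and the series converges absolutely and uniformly in $\eta$. If $\lambda_k$ has multiplicity $m$, the corresponding $m$ band functions are the eigenvalues of such a series with Hermitian $m\times m$ coefficients. If $a=0$, only the terms with $l=0$ are present. For every $k$, the remainder in \eqref{old} is $O(h^2)$.}
\medskip

We compute the terms of orders $h$, $h^2$ and $h^3\ln h$, and give explicit bounds in $k$ for the range of convergence and for the remainder. The exponent $2$ cannot be increased. The logarithm cannot be removed either: it occurs in every isotropic waveguide with ligaments which is invariant under the half-turn about its axis.

The method has two further consequences. Theorem \ref{uniform} treats all bands below $ch^{-2}$ at once, with no separation assumption on the $\lambda_k$, and produces at least $c/h$ gaps. Theorem \ref{low} determines the six lowest band functions with a relative error $O(h)$, although three of them are of order at most $h^3$ and are not seen by \eqref{old}.

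The paper \cite{BT} also raises the problem of deciding whether a band has positive length. For a simple $\lambda_k$, Corollary \ref{length} gives a necessary and sufficient condition and the exact order of the length. We do not know whether the exceptional case of that corollary, a band which is a point for all small $h$, can occur.

Leading terms for related scalar problems were found in \cite{BRT,Bo}. Divergent power-logarithmic expansions in singularly perturbed domains belong to the general theory of \cite{MNP}. The idea of rescaling a boundary integral equation so that the small parameter and its logarithm become independent analytic variables comes from the work of Lanza de Cristoforis on small holes, see \cite{DLM}; see also \cite{AKL}. Here it has to be carried out at a free surface of an anisotropic body, where no explicit Green matrix is available.

The paper is arranged as follows. Section \ref{s2} describes the waveguide and the limit problems. In Section \ref{s3} the model problem is reduced, without any error term, to a matrix problem. The main results are stated and proved in Section \ref{s4}. The appendix, Section \ref{s5}, shows that the terms $h^2$ and $h^3\ln h$ do occur.

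\section{Problem formulation and limit problems}\label{s2}

\subsection{The waveguide and the model problem.}
We use the setting of \cite{BT}. Let $\varpi_0$ be a bounded Lipschitz domain in the layer $\{x=(y,z)\in\R^2\times\R:|z|<1/2\}$. We assume that it coincides with the layer in the balls of radius $\rho<1/2$ about the points $P^\pm=(0,0,\pm1/2)$. Let $\theta\subset\R^2$ be a bounded Lipschitz domain, $a\in\{0,1\}$ and $a_h=(1-ah)^{-1}$. For small $h>0$, the waveguide $\Pi_h$ is the union over $j\in\mathbb Z$ of the bodies and junctions
\[
a_h^{-1}\varpi_0+(0,0,j),\qquad h\theta\times\big[j+\tfrac{1-ah}2,\ j+\tfrac{1+ah}2\big].
\]

The density equals $1$, and the elastic moduli form a constant, real, symmetric, positive definite $6\times6$ matrix $A$. The energy form on a domain $G$ is
\[
\cE(u,v;G)=(AD(\nabla)u,D(\nabla)v)_G .
\]
Here $(\cdot,\cdot)_G$ is the $L^2$ inner product, and $D(\nabla)u$ is the strain column, with entries $\partial_pu^{(p)}$ and $2^{-1/2}(\partial_pu^{(q)}+\partial_qu^{(p)})$, $p<q$. We omit $G$ when it is clear.

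Let $\Sigma^h$ be the spectrum of the operator generated by $\cE$ on $H^1(\Pi_h)^3$. By Floquet--Bloch theory \cite{Ku,BT}, it is given by \eqref{bands}, where $\Lambda_1^h(\eta)\le\Lambda_2^h(\eta)\le\dots$ are the eigenvalues of the {\it model problem}. This is the problem $\cE(U,V)=\Lambda(U,V)$ in the cell $\Pi_h\cap\{|z|<1/2\}$, posed on the $H^1$ fields with $U(y,1/2)=e^{i\eta}U(y,-1/2)$ for $y\in h\theta$.

The {\it limit problem} $\cE(u,v)=\lambda(u,v)$ on $H^1(\varpi_0)^3$ has eigenvalues
\[
0=\lambda_1=\dots=\lambda_6<\lambda_7\le\dots
\]
and real eigenfunctions $u_j$, orthonormal in $L^2(\varpi_0)^3$. They are smooth near $P^\pm$, and we put
\[
b_j=b_j(\eta)=u_j(P^+)-e^{i\eta}u_j(P^-)\in\C^3 .
\]

Unless stated otherwise, the positive constants $c$ (small) and $C$ (large) depend only on $A$, $\theta$ and $\rho$. The eigenvalues of a Hermitian matrix $\bH$ are written $\mu_1(\bH)\le\mu_2(\bH)\le\dots$. The brackets $\langle\cdot,\cdot\rangle$ denote dualities extending the $L^2$ inner product, and a star denotes an adjoint or a conjugate transpose.

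\subsection{The rescaled model problem.}
Take as the period one body together with the junction above it, and dilate by $a_h$. The body becomes $\varpi_0$, while the size of the junction and the eigenvalues become
\[
\eps=a_hh,\qquad \tL_j=a_h^{-2}\Lambda_j^h(\eta).
\]
Let $X=H^{1/2}(\theta)^3\times H^{1/2}(\theta)^3$. The elements of $X^*$ are pairs $g=(g^+,g^-)$ of distributions in $H^{-1/2}(\R^2)^3$ supported in $\overline\theta$. Define the trace operator $\Gamma:H^1(\varpi_0)^3\to X$ by
\[
(\Gamma u)(y)=\big(u(\eps y,1/2),\ e^{i\eta}u(\eps y,-1/2)\big).
\]

The junction is described in stretched coordinates by a space $W$ and operators $\gamma:W\to X$, $\cZ(s):W\to W^*$. For $a=1$ we set $Z=\theta\times(-1/2,1/2)$, $W=H^1(Z)^3$ and
\[
\gamma w=\big(w(\cdot,-\tfrac12),w(\cdot,\tfrac12)\big),\qquad
\langle\cZ(s)w,w'\rangle=\cE(w,w';Z)-s(w,w')_Z .
\]
For $a=0$ we set $W=H^{1/2}(\theta)^3$, $\gamma w=(w,w)$ and $\cZ(s)=0$.

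In both cases consider, on $\cH=\{(u,w)\in H^1(\varpi_0)^3\times W:\Gamma u=\gamma w\}$, the form
\[
\mathfrak q_\Lambda\big((u,w),(u',w')\big)=\cE(u,u')-\Lambda(u,u')+\eps\langle\cZ(\eps^2\Lambda)w,w'\rangle .
\]
For real $\Lambda$, its nullity is the number of $j$ with $\tL_j=\Lambda$. Its negative index is the number of $j$ with $\tL_j<\Lambda$.

\subsection{The half-spaces and the junction.}
Near $P^\pm$ the body is a translate of the half-space $\{\pm z<0\}$. For $\xi\in\R^2\setminus\{0\}$, let $\cE_\xi^\pm$ be the form on $H^1(\{\pm z<0\})^3$, in the single variable $z$, obtained from $\cE$ by replacing $\nabla_y$ with $i\xi$. Korn's inequality in a half-space, $\|\nabla v\|^2\le C\cE(v,v)$ for $v\in H^1$ (see \cite{KO}), gives
\[
\cE^\pm_\xi(v,v)\ge c_0\big(\|\partial_zv\|^2+|\xi|^2\|v\|^2\big),\qquad c_0>0.
\]
Hence, for $|\Lambda|<c_0|\xi|^2$ and $p\in\C^3$, there is a unique $v$ such that
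\begin{equation}\label{ode}
\cE_\xi^\pm(v,v')-\Lambda(v,v')=v'(0)^*p\quad\text{for all }v'.
\end{equation}
Write $v(0)=N^\pm(\xi,\Lambda)p$. The Neumann series gives
\begin{equation}\label{symbol}
N^\pm(\xi,\Lambda)=\sum_{j\ge0}\Lambda^jN_j^\pm(\xi),\qquad |N_j^\pm(\xi)|\le Cc_0^{-j}|\xi|^{-1-2j}.
\end{equation}
The matrices $N_j^\pm$ are continuous, Hermitian and positively homogeneous of degree $-1-2j$, and $N_0^\pm\ge c|\xi|^{-1}$. The substitution $z\mapsto-z$ and complex conjugation show that
\begin{equation}\label{parity}
N_j^-(\xi)=N_j^+(-\xi)=\overline{N_j^+(\xi)} .
\end{equation}
With $\hat g(\xi)=\int e^{-i\xi\cdot y}g\,dy$, the formula
\[
\langle\cS_0g,f\rangle=(2\pi)^{-2}\sum_\pm\int_{\R^2}\hat f^\pm(\xi)^*N_0^\pm(\xi)\hat g^\pm(\xi)\,d\xi
\]
defines a bounded, real, Hermitian and coercive operator $\cS_0:X^*\to X$.

For operators $\cS:X^*\to X$, $\cZ:W\to W^*$ and for $\phi\in X$, consider the {\it junction system}
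\begin{equation}\label{junction}
\cS g+\gamma w=\phi,\qquad \gamma^*g-\cZ w=0 .
\end{equation}
When its block operator is invertible, we write $g=\cC\phi$. This is the case if $\cS$ and $\cZ+\gamma^*\cS^{-1}\gamma$ are Hermitian and coercive, and then
\begin{equation}\label{min}
\langle\cC\phi,\phi\rangle=\min_{w\in W}\big\{\langle\cS^{-1}(\phi-\gamma w),\phi-\gamma w\rangle+\langle\cZ w,w\rangle\big\}.
\end{equation}
These hypotheses hold for $\cS=\cS_0$, $\cZ=\cZ(0)$; for $a=1$ this follows from Korn's inequality in $Z$. Denote the resulting operator by $\cC_0$.

By \eqref{min}, $\cC_0\ge0$ and $\ker\cC_0=\gamma(\ker\cZ(0))$. The kernel consists of the traces of rigid motions if $a=1$, and of the pairs $(w,w)$ if $a=0$. For $b\in\C^3$ it contains $(b,b)$, but not $(b,0)$ unless $b=0$. Therefore
\begin{equation}\label{M}
g_b=\cC_0(b,0),\qquad \bM b=\int g_b^+=-\int g_b^-
\end{equation}
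defines a real, symmetric, positive definite $3\times3$ matrix $\bM$. The number $b^*\bM b$ is the least energy of two half-spaces, connected by the junction, whose displacements at infinity differ by $b$. Thus $\bM$ is the matrix $\bM^+$ of \cite{BT} up to normalization.

\section{Reduction to a matrix problem}\label{s3}

Fix $\kappa\ge1$, $\delta\in(0,1]$, a finite index set $J$, and an open set $\cO\subset\{|\Lambda|<2\kappa^2\}$ symmetric about the real axis, such that
\begin{equation}\label{setting}
\lambda_j\le3\kappa^2\ \ (j\in J),\qquad |\Lambda-\lambda_j|\ge\delta\kappa^2\ \ (j\notin J,\ \Lambda\in\cO).
\end{equation}
Put $\bD=\diag(\lambda_j)_{j\in J}$ and
\begin{gather*}
B\zeta=\Gamma\sum_{j\in J}\zeta_ju_j\quad(\zeta\in\C^J),\qquad
R_\Lambda\ell=\sum_{j\notin J}\frac{\langle\ell,u_j\rangle}{\lambda_j-\Lambda}\,u_j,\\
\cS=\eps\,\Gamma R_\Lambda\Gamma^*.
\end{gather*}
The dilation $\varpi_0\mapsto\kappa\varpi_0$ replaces $\eps,\Lambda,\lambda_j,B$ by $\kappa\eps,\kappa^{-2}\Lambda,\kappa^{-2}\lambda_j,\kappa^{-3/2}B$ and leaves $\cS$ unchanged. Our constants depend on the body only through two half-balls of radius $\rho$, and the dilated body still contains such half-balls. We may therefore take $\kappa=1$ in the proofs of the next two subsections.

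\subsection{First step: analyticity along the faces.}
Let $G_s$ be the part of the body within distance $s$ of one of the points $P^\pm$. The next lemma uses the classical iteration of \cite{MN}.

\begin{lemma}\label{analytic}
Let $v_0,v_1,\dots\in H^1(G_\rho)^3$ satisfy $\|v_n\|_{L^2(G_\rho)}\le3^n$. Assume that $\cE(v_n,\varphi)=(v_{n+1},\varphi)$ for all $\varphi\in H^1(G_\rho)^3$ vanishing near the spherical part of the boundary. Then the trace of $v_0$ on the face extends holomorphically to the polydisc $|y_1|,|y_2|<3r_0$ and is bounded there by $C$. The number $r_0\in(0,\rho/10)$ depends only on $A$ and $\rho$.
\end{lemma}

\begin{proof}
For a real cut-off function $\chi$ we have
\[
\cE(\chi v_n,\chi v_n)=\operatorname{Re}(v_{n+1},\chi^2v_n)+\big(AD(\nabla\chi)v_n,D(\nabla\chi)v_n\big).
\]
By Korn's inequality in the half-space, for $s+s'\le\rho$,
\[
\|\nabla v_n\|_{L^2(G_s)}\le \frac C{s'}\big(\|v_n\|_{L^2(G_{s+s'})}+\|v_{n+1}\|_{L^2(G_{s+s'})}\big).
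\]
Difference quotients in $y$ satisfy the same integral identities, so this estimate applies to every sequence $(\partial_y^\alpha v_n)_n$. Using it $|\alpha|+1$ times with $s'=\rho/(2|\alpha|+2)$, we get
\[
\|\partial_y^\alpha v_0\|_{H^1(G_{\rho/2})}\le\big(C(|\alpha|+1)\big)^{|\alpha|+1}.
\]
The trace theorem and the Sobolev embedding in the plane give $|\partial_y^\alpha v_0|\le C^{|\alpha|+1}|\alpha|!$ on the face near $y=0$. The claim follows by Taylor's formula.
\end{proof}

Apply the lemma to $v_n=\sum_{j\in J}\lambda_j^n\zeta_ju_j$ with $|\zeta|=1$, and return to general $\kappa$. We find that $B$ is holomorphic in $(\eps,\eta)$ for $\kappa|\eps|<c$, $|\operatorname{Im}\eta|<1$, and that
\begin{equation}\label{B}
\|B\|\le C\kappa^{3/2},\qquad \sum_{j\in J}\big(|u_j|^2+\kappa^{-2}|\nabla_yu_j|^2\big)\le C\kappa^3 .
\end{equation}
The second bound holds on the faces for $|y|<c/\kappa$. It follows by taking the supremum over $\zeta$ at each point, for each component.

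\subsection{Second step: the structure of the operator $\cS$.}

\begin{proposition}\label{structure}
For $0<\kappa\eps<c$ and $\Lambda\in\cO$,
\begin{equation}\label{S}
\cS=\cS_0+\eps\,\cS_1(\eps,\Lambda,\eta)+t\Lambda\,\cL(\eps^2\Lambda),\qquad t=\eps^2\ln(\kappa\eps).
\end{equation}
The operators $\cS_1,\cL:X^*\to X$ are holomorphic for $\kappa|\eps|<c$, $\Lambda\in\cO$, $|\operatorname{Im}\eta|<1$, and Hermitian for real arguments. They satisfy $\|\cS_1\|\le C\kappa/\delta$ and $\|\cL\|\le C$. Moreover, $\cL=\diag(\cL^+,-\cL^+)$ depends only on $A$ and $\theta$, and
\begin{gather}
\langle\cL^+(0)g,f\rangle=-\frac1{4\pi^2}\,\frac{d}{ds}\Big|_{s=0}\int_{|\omega|=1}\hat f(s\omega)^*N_1^+(\omega)\hat g(s\omega)\,d\omega,\label{L}\\
\langle\cS_1(0,\Lambda,0)g,f\rangle=\sum_{\sigma,\sigma'=\pm}\Big(\int f^\sigma\Big)^*\bR^{\sigma\sigma'}(\Lambda)\int g^{\sigma'},\label{R}
\end{gather}
with $3\times3$ matrices $\bR^{\sigma\sigma'}$ independent of $\theta$.
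\end{proposition}

The $\bR^{\sigma\sigma'}$ are the finite parts at $(P^\sigma,P^{\sigma'})$ of the kernel of $R_\Lambda$.

\begin{proof}
Let $\kappa=1$. The parameter $\eta$ only multiplies the blocks $\cS^{+-}$ and $\cS^{-+}$ by $e^{-i\eta}$ and $e^{i\eta}$, so we may take $\eta=0$. Put $\Xi=2c_0^{-1/2}$. Then $|\Lambda|\le c_0\Xi^2/2$ in $\cO$.

$1^\circ.$ {\it A local solution.} Let $g^\pm\in H^{-1/2}(\R^2)^3$ be supported in $I=[-r_0,r_0]^2$. Define a field $Q^\pm g^\pm$ in the slab $-1<\pm z<0$ through its Fourier transform in $y$. For $|\xi|>\Xi$, the transform is the solution of \eqref{ode} with $p=\hat g^\pm(\xi)$. For $|\xi|\le\Xi$, it is the solution of the same ordinary differential system with zero value and traction $\hat g^\pm(\xi)$ at $z=0$. This Cauchy problem is uniquely solvable because the coefficient of $\partial_z^2$ is invertible.

The field $Q^\pm g^\pm$ has $H^1$ norm at most $C\|g^\pm\|$. It solves the homogeneous elasticity system with parameter $\Lambda$ and has traction $g^\pm$ at $z=0$. The Fourier transform of its trace is ${\bf 1}_{|\xi|>\Xi}N^\pm(\xi,\Lambda)\hat g^\pm(\xi)$. We translate the field to $P^\pm$.

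Let $\ell$ be the functional on $H^1(\varpi_0)^3$ given by the tractions $g^\pm$ on the two faces. By Korn's inequality in the half-balls, its norm with respect to $(\cE(u,u)+\|u\|^2)^{1/2}$ is at most $C\|g\|$. Put $f_n=\sum_{j\in J}\lambda_j^n\langle\ell,u_j\rangle u_j$. By \eqref{setting},
\[
\|R_\Lambda\ell\|_{L^2}\le C\delta^{-1}\|g\|,\qquad \|f_n\|_{L^2}\le C3^n\|g\|.
\]
In each half-ball define
\[
v_0=R_\Lambda\ell-Q^\pm g^\pm,\qquad v_{n+1}=\Lambda v_n-f_n .
\]
The tractions cancel in $v_0$. Hence these fields satisfy the integral identities of Lemma \ref{analytic}, and $\|v_n\|\le C\delta^{-1}3^n\|g\|$. Let $\mathcal K(\Lambda)g$ be the pair of traces of $v_0$. It is holomorphic in the polydisc of Lemma \ref{analytic} and bounded there by $C\delta^{-1}\|g\|$. Furthermore, $\mathcal K(\Lambda)$ is holomorphic in $\Lambda$, and $\mathcal K(\Lambda)^*=\mathcal K(\overline\Lambda)$, because both $R_\Lambda$ and $N^\pm$ have these properties.

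$2^\circ.$ {\it The operator $\mathcal K$ has an analytic kernel.} We use Bernstein's argument for separately analytic functions \cite{Be}. Let $T_\alpha$ be the product Chebyshev polynomials on $I$, and let $\varrho$ be their weight, normalized to have integral one. Since $\varrho\in L^{4/3}(\R^2)\subset H^{-1/2}(\R^2)$, the norms of $\varrho T_\beta$ in $H^{-1/2}$ are bounded. Consider the $6\times6$ matrices
\[
k_{\alpha\beta}=\int_I\varrho T_\alpha\,\mathcal K(\varrho T_\beta)\,dy .
\]
The polydisc contains the product of the ellipses with foci $\pm r_0$ and sum of semiaxes $4r_0$. The Cauchy estimate for Chebyshev coefficients therefore gives $|k_{\alpha\beta}|\le C\delta^{-1}4^{-|\alpha|}$. By the symmetry of $\mathcal K$, the same bound holds with $\beta$ in place of $\alpha$. Thus
\[
|k_{\alpha\beta}|\le C\delta^{-1}2^{-|\alpha|-|\beta|}.
\]

The double Chebyshev series with these coefficients converges in the product of the ellipses with sum of semiaxes $3r_0/2$. Its sum $\mathcal K(y,y',\Lambda)$ is holomorphic in all variables and bounded by $C/\delta$. It is the kernel of $\mathcal K(\Lambda)$, since the functions $\varrho T_\beta$ span a dense subspace of $L^{4/3}(I)$ and distributions supported inside $I$ can be mollified.

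$3^\circ.$ {\it Rescaling.} For $g\in X^*$, the functional $\Gamma^*g$ is the traction $\eps^{-2}g(y/\eps)$. By $1^\circ$, $2^\circ$ and the homogeneity in \eqref{symbol}, $\cS$ is the sum of two operators. The first has the kernel $\eps\mathcal K(\eps y,\eps y',\Lambda)$. It is holomorphic for $|\eps|<c$, has norm at most $C|\eps|/\delta$, and its $\eps$-derivative at $0$ has the form \eqref{R}. The second is block diagonal, with blocks
\[
(2\pi)^{-2}\int_{|\xi|>\Xi\eps}\hat f(\xi)^*N^\pm(\xi,\eps^2\Lambda)\hat g(\xi)\,d\xi .
\]
The part of this integral over $|\xi|>1$ is a bounded holomorphic function of $\eps^2\Lambda$.

For the other part we expand
\[
(2\pi)^{-2}\int_{|\omega|=1}\hat f(s\omega)^*N_j^\pm(\omega)\hat g(s\omega)\,d\omega=\sum_{l\ge0}\beta^\pm_{jl}\,s^l .
\]
The left side is entire in $s$, since $f$ and $g$ have compact support. So the $\beta^\pm_{jl}$ are Hermitian forms in $(g,f)$ with norms at most $Cc_0^{-j}2^{-l}$. In polar coordinates, the part over $\Xi\eps<|\xi|<1$ equals
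\begin{align*}
\sum_{j,l}\beta_{jl}^\pm(\eps^2\Lambda)^j\int_{\Xi\eps}^1s^{l-2j}ds
={}&\sum_{l\ne2j-1}\beta^\pm_{jl}\,\frac{(\eps^2\Lambda)^j-(\Lambda/\Xi^2)^j(\Xi\eps)^{l+1}}{l+1-2j}\\
&-\ln(\Xi\eps)\sum_{j\ge1}\beta^\pm_{j,2j-1}(\eps^2\Lambda)^j .
\end{align*}
Both series converge uniformly for complex $|\eps|\le1/\Xi$ and $|\Lambda|\le2$.

Put $\cL^\pm(s)=-\sum_{j\ge1}\beta^\pm_{j,2j-1}s^{j-1}$. This gives \eqref{L}, and $\cL^-=-\cL^+$ because $\beta_{jl}^-=(-1)^l\beta^+_{jl}$ by \eqref{parity}. What remains after subtracting $\eps^2\ln\eps\,\Lambda\cL^\pm(\eps^2\Lambda)$ is bounded and holomorphic in $\eps$. Together with the part over $|\xi|>1$, it equals the corresponding block of $\cS_0$ at $\eps=0$. Its linear term in $\eps$ involves only the forms $\beta^\pm_{j0}$, which are of type \eqref{R}. The Schwarz lemma gives the bound for $\cS_1$.
\end{proof}

\subsection{Third step: the matrix problem.}
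We now regard $t$ in \eqref{S} as an independent variable, and work in the domain
\begin{equation}\label{domain}
|\eps|<c\delta/\kappa,\qquad |t|<c/\kappa^2,\qquad \Lambda\in\cO,\qquad|\operatorname{Im}\eta|<1 .
\end{equation}
There the system \eqref{junction} with $\cS$ and $\cZ(\eps^2\Lambda)$ is a small perturbation of the one with $\cS_0$ and $\cZ(0)$. Hence $\cC$ exists, is holomorphic, and satisfies
\begin{equation}\label{C}
\|\cC-\cC_0\|\le C\big(\kappa|\eps|/\delta+\kappa^2|t|\big).
\end{equation}
For real arguments the hypotheses of \eqref{min} continue to hold. The matrix
\[
\bF(\eps,t,\eta,\Lambda)=B(\overline\eps,\overline\eta)^*\,\cC\,B(\eps,\eta)
\]
is holomorphic in \eqref{domain}, $2\pi$-periodic in $\eta$, Hermitian for real arguments, and bounded by $C\kappa^3$.

If $a=0$, then $\bF$ does not depend on $t$. Indeed, put $\iota f=(f,-f)$. The system \eqref{junction} then says that $g=\iota f$ and $\iota^*\cS\iota f=\iota^*\phi$, and we have $\iota^*\cL\iota=\cL^+-\cL^+=0$.

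\begin{lemma}\label{count}
Let $0<\eps<c\delta/\kappa$, $t=\eps^2\ln(\kappa\eps)$, and let $\eta$ and $\Lambda\in\cO$ be real. The form $\mathfrak q_\Lambda$ and the matrix $\bD+\eps\bF-\Lambda$ have the same nullity. If $\lambda_j>\Lambda$ for all $j\notin J$, they also have the same negative index.
\end{lemma}

\begin{proof}
Let $H^\perp\subset H^1(\varpi_0)^3$ consist of the fields $L^2$-orthogonal to all $u_j$, $j\in J$, and let $\cH_0=\{(u,w)\in\cH:u\in H^\perp\}$. Given $\zeta\in\C^J$, solve \eqref{junction} with $\phi=B\zeta$ and put
\begin{equation}\label{U}
\mathcal U\zeta=\Big(\sum_{j\in J}\zeta_ju_j-\eps R_\Lambda\Gamma^*g,\ w\Big).
\end{equation}
The first equation of \eqref{junction} shows that $\mathcal U\zeta\in\cH$. Thus $\cH=\mathcal U\C^J\oplus\cH_0$.

Let $(u',w')\in\cH$, with $u'=\sum_{j\in J}\zeta_j'u_j+u^\perp$ and $u^\perp\in H^\perp$. Since $\gamma w'-\Gamma u^\perp=B\zeta'$,
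\begin{align*}
\mathfrak q_\Lambda\big(\mathcal U\zeta,(u',w')\big)&=\zeta'^*(\bD-\Lambda)\zeta-\eps\langle g,\Gamma u^\perp\rangle+\eps\langle g,\gamma w'\rangle\\
&=\zeta'^*(\bD+\eps\bF-\Lambda)\zeta .
\end{align*}
The two summands of $\cH$ are therefore $\mathfrak q_\Lambda$-orthogonal, and it remains to examine $\cH_0$.

As $\cS$ is invertible, $\Gamma$ maps $H^\perp$ onto $X$. So if $(u,w)\in\cH_0$ is $\mathfrak q_\Lambda$-orthogonal to $\cH_0$, there is a Lagrange multiplier $g\in X^*$ with $u=-\eps R_\Lambda\Gamma^*g$ and $\cZ w=\gamma^*g$. Then $(g,w)$ solves \eqref{junction} with $\phi=0$, and it vanishes. Thus $\mathfrak q_\Lambda$ is nondegenerate on $\cH_0$.

Under the additional hypothesis, the form $\cE(u,u)-\Lambda\|u\|^2$ is positive on $H^\perp$. Its minimum subject to $\Gamma u=\phi$ is attained at $u=\eps R_\Lambda\Gamma^*\cS^{-1}\phi$ and equals $\eps\langle\cS^{-1}\phi,\phi\rangle$. Hence on $\cH_0$ we have $\mathfrak q_\Lambda\ge\eps\langle(\gamma^*\cS^{-1}\gamma+\cZ)w,w\rangle\ge0$.
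\end{proof}

Formula \eqref{U} also represents the eigenfunctions of the model problem exactly.

\begin{corollary}\label{rough}
Let $\kappa\ge1$, $0<\kappa\eps<c$, $J=\{j:\lambda_j\le3\kappa^2\}$, $\delta=1$ and $\cO=\{|\Lambda|<2\kappa^2\}$. If $\min(\lambda_j,\tL_j)\le\kappa^2$, then $j\in J$, $\tL_j\in\cO$, and
\begin{equation}\label{fixed}
\tL_j=\mu_j\big(\bD+\eps\bF|_{\Lambda=\tL_j}\big),\qquad |\tL_j-\lambda_j|\le C\eps\kappa^3 .
\end{equation}
\end{corollary}

\begin{proof}
If $\lambda_j\le\kappa^2$, then $\mu_j(\bD+\eps\bF)\le\kappa^2+C\eps\kappa^3<3\kappa^2/2$. Lemma \ref{count} at $\Lambda=3\kappa^2/2$ gives $\tL_j<3\kappa^2/2$. So $\tL_j\in\cO$ in either case.

Now apply the lemma at $\Lambda=\tL_j$. The matrix $\bD+\eps\bF$ has at most $j-1$ eigenvalues below $\Lambda$, and at least $j$ eigenvalues not exceeding $\Lambda$. This proves the equality. The estimate follows from $\|\bF\|\le C\kappa^3$.
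\end{proof}

\section{Main results: position and length of the bands}\label{s4}

\subsection{Main theorems.}
Let $\lambda=\lambda_k=\dots=\lambda_{k+m-1}$ have multiplicity $m$. Let $d$ be the smaller of $1$ and the distance from $\lambda$ to the other limit eigenvalues. With $J=\{k,\dots,k+m-1\}$ and the notation \eqref{M}--\eqref{R}, put
\begin{gather*}
\bR(\eta)=\big(\bR^{++}+\bR^{--}-e^{-i\eta}\bR^{+-}-e^{i\eta}\bR^{-+}\big)(\lambda),\\
b'^*\bK b=-\langle\cL(0)g_b,g_{b'}\rangle\qquad(b,b'\in\C^3),\\
\phi_p(y)=\big(y\cdot\nabla_yu_p(P^+),\ e^{i\eta}\,y\cdot\nabla_yu_p(P^-)\big)\in X .
\end{gather*}
The $3\times3$ matrix $\bK$ depends only on $A$, $\theta$ and $a$.

\begin{theorem}\label{main}
Let $r=c\,d\,(1+\lambda)^{-3/2}$. There is an $m\times m$ matrix function
\[
\bE(h,\tau,\eta)=\sum_{n,l\ge0}h^n\tau^l\,\bE_{nl}(\eta),
\]
holomorphic and bounded by $C(1+\lambda)^{3/2}$ for $|h|,|\tau|<r$, $|\operatorname{Im}\eta|<1$, which is $2\pi$-periodic in $\eta$ and Hermitian for real arguments, such that
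\begin{equation}\label{exact}
\Lambda^h_{k+j-1}(\eta)=\lambda+h\,\mu_j\big(\bE(h,h^2\ln h,\eta)\big)
\end{equation}
for $1\le j\le m$, $0<h<r$ and all real $\eta$. If $a=0$, then $\bE$ does not depend on $\tau$. For $p,q\in J$ and real $\eta$,
\begin{align}
(\bE_{00})_{pq}&=2a\lambda\delta_{pq}+b_p^*\bM b_q,\label{E00}\\
(\bE_{10})_{pq}&=3a(\lambda\delta_{pq}+b_p^*\bM b_q)-b_p^*\bM\bR(\eta)\bM b_q\label{E10}\\
&\qquad+\langle g_{b_q},\phi_p\rangle+\langle\phi_q,g_{b_p}\rangle,\nonumber\\
(\bE_{01})_{pq}&=\lambda\,b_p^*\bK b_q .\label{E01}
\end{align}
In particular, for $0<h<r$,
\begin{equation}\label{sharp}
\big|\Lambda^h_{k+j-1}(\eta)-\lambda-h\,\mu_j(\bE_{00}(\eta))\big|\le C\,d^{-1}(1+\lambda)^3\,h^2 .
\end{equation}
\end{theorem}

For $h\ge r$, a bound $C_kh^2$ in \eqref{sharp} is trivial, because $\Lambda_k^h$ does not exceed the $k$th Dirichlet eigenvalue of a fixed ball in the cell.

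\begin{corollary}\label{length}
Let $\lambda_k$ be simple. Then
\[
|\Upsilon_k^h|=4h\,\big|u_k(P^+)^\top\bM u_k(P^-)\big|+O(h^2).
\]
If all the functions $\bE_{nl}(\eta)$ are constant, then $\Upsilon_k^h$ is a point for all $h<r$. Otherwise, among the nonconstant ones choose those with the least $n+2l$, and among these the one with the largest $l$. Then, as $h\to0$,
\[
|\Upsilon_k^h|=\big(\max\bE_{nl}-\min\bE_{nl}+o(1)\big)\,h^{n+2l+1}|\ln h|^l .
\]
\end{corollary}

\begin{proof}
The $\eta$-dependent part of \eqref{E00} is $-2\cos\eta\;u_k(P^+)^\top\bM u_k(P^-)$. For the remaining claims, order the terms of \eqref{series} by size and bound the tail by Cauchy's estimates.
\end{proof}

The next result does not involve the distances $d$.

\begin{theorem}\label{uniform}
Let $\kappa\ge1$ and $0<h<c/\kappa$. Let $\bH$ be the matrix with entries $a_h^2\lambda_p\delta_{pq}+h\,b_p^*\bM b_q$, where $p$ and $q$ run over the indices with $\lambda_p,\lambda_q\le3\kappa^2$. Then, for all real $\eta$,
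\begin{equation}\label{sums}
\sum_{\lambda_j\le\kappa^2}|\Lambda_j^h(\eta)-\mu_j(\bH)|\le Ch^2\kappa^4,\qquad
\operatorname{meas}\big(\Sigma^h\cap[0,\kappa^2]\big)\le Ch\kappa^3 .
\end{equation}
For all small $h$, the spectrum $\Sigma^h$ has at least $c/h$ gaps.
\end{theorem}

Finally, consider the case $\lambda=0$. For a complex rigid motion $u=u^0+\psi\times x$, put
\begin{equation}\label{phiu}
\phi_u(y)=\big(u(P^+)-e^{i\eta}u(P^-)+h(1-e^{i\eta})\,\psi\times(y,-a/2),\ 0\big)\in X .
\end{equation}
Let $\nu_1\le\dots\le\nu_6$ be the eigenvalues of the form $\langle\cC_0\phi_u,\phi_u\rangle$ relative to $\|u\|^2_{L^2(\varpi_0)}$. We write $\asymp$ for two-sided estimates.

\begin{theorem}\label{low}
For small $h$ and $j\le6$ we have $\Lambda_j^h(\eta)=h\nu_j\,(1+O(h))$. With $s=|\sin(\eta/2)|$,
\[
\Lambda_1^h,\Lambda_2^h\asymp h^3s^4,\qquad \Lambda_3^h\asymp h^3s^2,\qquad \Lambda_4^h\asymp hs^2,\qquad \Lambda_5^h,\Lambda_6^h\asymp h .
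\]
The constants may depend on $\varpi_0$, but not on $h$ or $\eta$.
\end{theorem}

\subsection{Lemma on Hermitian linearization.}
We need a version with parameters of the Virozub--Matsaev factorization, see \cite{Ma}.

\begin{lemma}\label{linear}
Let the square matrix function $\bF(\nu)=\sum_l\bF_l\nu^l$ be holomorphic and bounded by $M$ for $|\nu|<2s$, and let $|\eps|M\le s/100$. There is a matrix $\bY$ with $\|\bY\|\le3M$ such that
\[
\dim\ker(\nu-\eps\bF(\nu))=\dim\ker(\nu-\eps\bY)\quad\text{for }|\nu|\le s .
\]
It depends holomorphically on $\eps$ and on any holomorphic parameters in $\bF$. It is Hermitian if $\eps$ is real and all $\bF_l$ are Hermitian. For fixed $M$ and $s$,
\[
\bY=\bF_0+O\big(|\eps|\,\|\bF_1\|+|\eps|^2\big).
\]
\end{lemma}

\begin{proof}
We have $\|\bF_l\|\le M(2s)^{-l}$. By the contraction principle, the equations
\[
\bX=\sum_l\bF_l(\eps\bX)^l,\qquad \bX'=\sum_l(\eps\bX')^l\bF_l
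\]
have unique solutions in the ball of radius $2M$, and these are holomorphic in the parameters. The first equation gives
\[
\nu-\eps\bF(\nu)=\Big[I-\eps\sum_{l\ge1}\bF_l\sum_{p+q=l-1}\nu^p(\eps\bX)^q\Big](\nu-\eps\bX).
\]
For $|\nu|\le s$ the bracket is within $1/50$ of $I$, so it is invertible. The matrix
\[
\bG=I-\eps\sum_{l\ge1}\sum_{p+q=l-1}(\eps\bX')^p\,\bF_l\,(\eps\bX)^q
\]
is also within $1/50$ of $I$, and a telescoping sum shows that $\bG\bX=\bX'\bG$.

Put $\bY=\bG^{1/2}\bX\bG^{-1/2}$, with the root given by the binomial series. In the Hermitian case $\bX'=\bX^*$ and $\bG=\bG^*$, so that $\bY=\bY^*$. The last claim holds because both $\bX-\bF_0$ and $\bG-I$ are $O(|\eps|\|\bF_1\|+|\eps|^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Use Section \ref{s3} with
\[
\kappa^2=1+\lambda,\quad J=\{k,\dots,k+m-1\},\quad \cO=\{|\Lambda-\lambda|<d/2\},\quad \delta=d/(2\kappa^2).
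\]
Apply Lemma \ref{linear} to $\bF$ with $\nu=\Lambda-\lambda$, $s=d/4$ and $M=C\kappa^3$. We obtain a matrix $\bY(\eps,t,\eta)$, holomorphic and bounded by $C\kappa^3$ for $|\eps|<cd\kappa^{-3}$, $|t|<c\kappa^{-2}$, $|\operatorname{Im}\eta|<1$.

Let $\eps>0$, $t=\eps^2\ln(\kappa\eps)$, and let $\eta$ be real. By Lemmas \ref{count} and \ref{linear}, the numbers $\tL_j$ within $d/4$ of $\lambda$ are exactly the $m$ eigenvalues of $\lambda+\eps\bY$, with multiplicities. By the estimate in \eqref{fixed}, their indices form the set $J$.

To return to the parameter $h$, define
\[
\bE(h,\tau,\eta)=h^{-1}(a_h^2-1)\lambda+a_h^3\,\bY\big(a_hh,\ a_h^2(\tau+h^2\ln(\kappa a_h)),\ \eta\big).
\]
For $|h|,|\tau|<r$, with $c$ small enough, the arguments lie in the domain of $\bY$. For $\tau=h^2\ln h$ we have $\lambda+h\bE=a_h^2(\lambda+\eps\bY)$. This proves \eqref{exact} and the stated properties of $\bE$. Since $|h^2\ln h|\le h$, the Schwarz lemma gives
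\[
\|\bE(h,h^2\ln h,\eta)-\bE_{00}(\eta)\|\le C\kappa^3h/r ,
\]
and \eqref{sharp} follows from Weyl's inequality.

It remains to find the coefficients. At $\eps=t=0$ the matrix $\bF$ does not depend on $\Lambda$. By the last claim of Lemma \ref{linear}, $\bY$ and $\bF|_{\Lambda=\lambda}$ therefore have the same Taylor polynomial of degree one in $(\eps,t)$. Up to terms of second order in $(\eps,t)$, we have
\begin{gather*}
\cC=\cC_0-\cC_0\big(\eps\cS_1(0,\lambda,\eta)+t\lambda\cL(0)\big)\cC_0,\\
\Gamma u_p=\big(u_p(P^+),e^{i\eta}u_p(P^-)\big)+\eps\phi_p .
\end{gather*}
The operator $\cC_0$ maps the constant pair in the last formula to $g_{b_p}$. By \eqref{M} and \eqref{R},
\[
\langle\cS_1(0,\lambda,\eta)g_{b_q},g_{b_p}\rangle=b_p^*\bM\bR(\eta)\bM b_q .
\]
Thus, to the same order,
\[
\bF_{pq}=b_p^*\bM b_q+\eps\big(\langle g_{b_q},\phi_p\rangle+\langle\phi_q,g_{b_p}\rangle-b_p^*\bM\bR(\eta)\bM b_q\big)+t\lambda\,b_p^*\bK b_q .
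\]
Since $h^{-1}(a_h^2-1)=2a+3ah+O(h^2)$ and $a_h^3=1+3ah+O(h^2)$, we obtain \eqref{E00}--\eqref{E01}. \qed

\subsection{Proof of Theorem \ref{uniform}.}
We use the setting of Corollary \ref{rough}. Let $B_0$ be the value of $B$ at $\eps=0$, and let $\bF^0=(b_p^*\bM b_q)$. Define a nonnegative matrix $\bP$ by
\[
\zeta^*\bP\zeta=\|B_0\zeta\|_X^2+(\kappa\eps)^{-2}\|(B-B_0)\zeta\|_X^2 .
\]
It does not depend on real $\eta$ or on $\Lambda$. By \eqref{B} and the mean value theorem, $\tr\bP\le C\kappa^3$. By \eqref{C} and the inequality $\kappa^2|t|\le\kappa\eps$,
\[
\pm\bF\le C\bP,\qquad \pm(\bF-\bF^0)\le C\kappa\eps\,\bP
\]
for all real $\Lambda\in\cO$ and real $\eta$.

We have $a_h^2\eps=h+O(h^2)$. So, by \eqref{fixed}, if $\lambda_j\le\kappa^2$, then both $\Lambda_j^h(\eta)$ and $\mu_j(\bH)$ lie between the two numbers $\mu_j(\bH\pm C\kappa h^2\bP)$. The lengths of these intervals, summed over $j\in J$, equal $2C\kappa h^2\tr\bP$. This proves the first estimate in \eqref{sums}.

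Similarly, if $\Lambda_j^h(\eta)\le\kappa^2$, then $\Lambda_j^h(\eta)$ lies between the numbers $\mu_j(a_h^2\bD\pm Ch\bP)$. These intervals do not depend on $\eta$, and their total length is $2Ch\tr\bP$. This proves the second estimate.

To count the gaps, take $\kappa=c_1/h$ with $c_1$ so small that $\Sigma^h$ covers at most half of $[0,\kappa^2]$. For $\Lambda\in[0,\kappa^2]$ choose a plane wave $e^{i\xi\cdot x}v$, with $\xi\in\R^3$ and $|\xi|\le C\kappa$, which solves the elasticity system with parameter $\Lambda$. Multiplying it by a fixed cut-off function supported inside one body, we get
\[
\operatorname{dist}(\Lambda,\Sigma^h)\le C\kappa .
\]
So every component of $[0,\kappa^2]\setminus\Sigma^h$ has length at most $2C\kappa$. Their total length is at least $\kappa^2/2$, and hence there are at least $c\kappa$ of them. \qed

\subsection{Proof of Theorem \ref{low}.}
Take $J=\{1,\dots,6\}$, $\kappa=1$, $\delta=\min(1,\lambda_7/2)$ and $\cO=\{|\Lambda|<\delta\}$. For $j\le6$ we have $\tL_j=O(\eps)$ by \eqref{fixed}. As in Corollary \ref{rough}, Lemma \ref{count} gives $\tL_j=\eps\mu_j(\bF|_{\Lambda=\tL_j})$.

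Let $\Phi(w)$ be the expression in braces in \eqref{min} for $\cS_0$ and $\cZ(0)$. By coercivity, $\|w\|_W^2\le C(\Phi(w)+\|\phi\|^2)$. Hence the expression for $\cS$ and $\cZ(\eps^2\Lambda)$ differs from $\Phi(w)$ by at most $C\eps\Phi(w)+C\eps^2\Lambda\|\phi\|^2$. Therefore $\bF$ lies between the matrices
\[
(1\pm C\eps)B^*\cC_0B\pm C\eps^2\Lambda .
\]
Putting $\Lambda=\tL_j$, we find that $\tL_j=\eps\mu_j(B^*\cC_0B)(1+O(\eps))$.

Let $u=u^0+\psi\times x$. The two components of $\Gamma u$ are the values, at $x=(y,-a/2)$ and $x=(y,a/2)$ respectively, of the rigid motions
\[
u(a_hP^++\eps x)\qquad\text{and}\qquad e^{i\eta}u(a_hP^-+\eps x).
\]
The pair of traces of the second motion belongs to $\ker\cC_0$. Subtracting this pair from $\Gamma u$ leaves $\phi_{u'}$, where $u'=u^0+a_h\psi\times x$. Since $\|u'\|=(1+O(h))\|u\|$, the max--min principle proves the first claim.

No nonzero pair $(\beta+\psi\times(y,-a/2),0)$ belongs to $\ker\cC_0$. So \eqref{phiu} gives
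\[
\langle\cC_0\phi_u,\phi_u\rangle\asymp\big|(1-e^{i\eta})u^0+(1+e^{i\eta})\,\psi\times P^+\big|^2+h^2s^2|\psi|^2,
\]
while $\|u\|^2\asymp|u^0|^2+|\psi|^2$. The form on the right splits into four blocks. The variable $u^0_3$ gives the eigenvalue $4s^2$, and $\psi_3$ gives $h^2s^2$. Each of the pairs $(u_1^0,\psi_2)$ and $(u^0_2,\psi_1)$ gives a $2\times2$ block with trace $\asymp1$ and determinant $4h^2s^4$. The eigenvalues of such a block are $\asymp1$ and $\asymp h^2s^4$. \qed

\section{Appendix: sharpness of the expansion}\label{s5}

\subsection{The term of order $h^2$.}

\begin{proposition}
For every $A$ and each $a\in\{0,1\}$ there is a waveguide for which $h^2$ in \eqref{sharp} cannot be replaced by $o(h^2)$.
\end{proposition}

\begin{proof}
Let $\varpi_0$ be a box with centre of mass $(y_c,0)$, $y_c\ne0$, and take $\lambda=0$, $\eta=\pi$. By \eqref{exact} and \eqref{E01},
\[
\sum_{j\le6}\Lambda_j^h(\pi)=h\tr\bE_{00}+h^2\tr\bE_{10}+O(h^3).
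\]
Let $\theta$ be the unit disc, and shift it by a small vector $y_0$. This translates $g_b$ and changes neither $\bM$ nor $\bR$. The $u_p$, $p\le6$, are affine, so by \eqref{E10} the shift adds $y_0\cdot\nabla\Psi(0)$ to $\tr\bE_{10}$, where
\[
\Psi(y)=4\sum_{p\le6}u_p(y,0)^\top\bM u_p(y,0).
\]
Choose the $u_p$ to be three translations and three rotations about the centre of mass. Then $\Psi$ is a constant plus a positive definite quadratic form in $y-y_c$. Hence $\nabla\Psi(0)\neq0$, and $\tr\bE_{10}\ne0$ for a suitable $y_0$.
\end{proof}

\subsection{The logarithmic term.}
Let the material be isotropic. We normalize its shear modulus to $1$ and denote by $\vartheta\in(0,3/4)$ the squared ratio of the speeds of shear and pressure waves.

\begin{proposition}
Let $a=1$. For every $\theta$, and every $b$ such that the third component of $\bM b$ vanishes,
\begin{equation}\label{K}
b^*\bK b=\frac{1+\vartheta^2}{16\pi(1-\vartheta)^2}\,|\bM b|^2 .
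\end{equation}
Suppose in addition that $\varpi_0$ and $\theta$ are invariant under $y\mapsto-y$. Then for infinitely many limit eigenvalues $\lambda$ the following holds for all but at most one $\eta\in[0,2\pi)$: at least one of the band functions converging to $\lambda$ is not the sum of a polynomial in $h$ and $O(h^3)$.
\end{proposition}

\begin{proof}
$1^\circ.$ We compute the symbol as in Lamb's problem \cite{La}. Take $\xi=(1,0)$, small $\Lambda\ne0$, and
\[
\alpha_1=(1-\vartheta\Lambda)^{1/2},\qquad\alpha_2=(1-\Lambda)^{1/2}.
\]
The second displacement component decouples. In the first and third components, the solutions decaying for $z<0$ are $(i,\alpha_1)e^{\alpha_1z}$ and $(\alpha_2,-i)e^{\alpha_2z}$. Their tractions at $z=0$ are $(2i\alpha_1,2-\Lambda)$ and $(2-\Lambda,-2i\alpha_2)$. Hence the off-diagonal entries of $N^+$ are
\[
N^+_{13}=-N^+_{31}=-i\,\frac{2-\Lambda-2\alpha_1\alpha_2}{4\alpha_1\alpha_2-(2-\Lambda)^2}.
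\]
Since $\alpha_1\alpha_2=1-\frac12(1+\vartheta)\Lambda-\frac18(1-\vartheta)^2\Lambda^2+O(\Lambda^3)$, we get
\[
N^+_{13}=-i\Big(\frac{\vartheta}{2(1-\vartheta)}+\varsigma\Lambda+O(\Lambda^2)\Big),\qquad \varsigma=\frac{1+\vartheta^2}{8(1-\vartheta)^2}.
\]
Let $e^{(j)}$ be the coordinate vectors, and view a unit vector $\omega\in\R^2$ as a horizontal vector in $\R^3$. By rotation invariance, the odd part of $N_1^+(\omega)$ is $-i\varsigma(\omega e^{(3)\top}-e^{(3)}\omega^\top)$. Only this part contributes to \eqref{L}. With $F=\int g$, we obtain
\[
\langle\cL^+(0)g,g\rangle=\frac\varsigma{2\pi}\operatorname{Re}\sum_{j=1,2}\Big(\overline{F_j}\int y_jg_3-\overline{F_3}\int y_jg_j\Big).
\]

$2^\circ.$ Let $g=g_b$ and $F=\bM b$, with $F_3=0$. The resultants of $g^\pm$ are $\pm F$, so
\[
b^*\bK b=-\frac\varsigma{2\pi}\operatorname{Re}\sum_{j=1,2}\overline{F_j}\int y_j(g_3^++g_3^-).
\]
The distribution $g$ annihilates $\ker\cC_0$, and in particular the traces of the rigid motions $ze^{(j)}-y_je^{(3)}$ of the ligament. This balance of moments reads
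\[
\int y_j(g_3^++g_3^-)=-F_j,
\]
and \eqref{K} follows.

$3^\circ.$ Let $O=\diag(-1,-1,1)$. The involution $u\mapsto Ou(Ox)$ acts on all the spaces used above and commutes with all the constructions. Choose every $u_j$ even or odd with respect to it. Then $\bE$ splits into an even and an odd block, and $\bM$ commutes with $O$. The vectors $u_j(P^\pm)$ are vertical for even $u_j$ and horizontal for odd $u_j$. By \eqref{E01} and \eqref{K}, the trace of the odd block of $\bE_{01}$ is
\begin{equation}\label{odd}
\frac{\lambda\varsigma}{2\pi}\sum_{p\in J,\ u_p\text{ odd}}|\bM b_p(\eta)|^2 .
\end{equation}

We claim that $e^{(1)}\cdot u_j(P^+)\ne0$ for infinitely many $j$. By local $H^2$ regularity, the functional $u\mapsto e^{(1)}\cdot u(P^+)$ is continuous in the graph norm of the operator of the limit problem. If it vanished on all but finitely many $u_j$, it would be continuous in $L^2$ on the domain of that operator. But take a smooth field, supported near $P^+$, with zero traction on the face and with the value $e^{(1)}$ at $P^+$. Contracting it towards $P^+$ preserves these properties and makes its $L^2$ norm tend to zero. This proves the claim.

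Such $u_j$ are odd. So for infinitely many $\lambda>0$, the quantity \eqref{odd} is positive for all but at most one $\eta$. By \eqref{exact}, the sum of the band functions coming from the odd block then equals a quadratic polynomial in $h$, plus a nonzero multiple of $h^3\ln h$, plus $O(h^3)$. Along some sequence $h\to0$ these band functions have fixed indices. They cannot all be polynomials in $h$ up to $O(h^3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} H. Ammari, H. Kang, H. Lee, {\it Layer Potential Techniques in Spectral Analysis}, Amer. Math. Soc., 2009.

\bibitem{BRT} F.L. Bakharev, K. Ruotsalainen, J. Taskinen, Spectral gaps for the linear surface wave model in periodic channels, arXiv:1212.6615.

\bibitem{BT} F.L. Bakharev, J. Taskinen, Bands in the spectrum of a periodic elastic waveguide, {\it Z. Angew. Math. Phys.} 68 (2017), Art. 102; arXiv:1602.04793 (we use the numbering of the preprint).

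\bibitem{Be} S. Bernstein, Sur l'ordre de la meilleure approximation des fonctions continues par des polyn\^omes de degr\'e donn\'e, {\it M\'em. Acad. Roy. Belgique} (2) 4 (1912).

\bibitem{Bo} D.I. Borisov, On the band spectrum of a Schr\"odinger operator in a periodic system of domains coupled by small windows, {\it Russ. J. Math. Phys.} 22 (2015); arXiv:1312.7534.

\bibitem{DLM} M. Dalla Riva, M. Lanza de Cristoforis, P. Musolino, {\it Singularly Perturbed Boundary Value Problems: A Functional Analytic Approach}, Springer, 2021.

\bibitem{KO} V.A. Kondrat'ev, O.A. Oleinik, Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities, {\it Russian Math. Surveys} 43:5 (1988), 65--119.

\bibitem{Ku} P. Kuchment, {\it Floquet Theory for Partial Differential Equations}, Birkh\"auser, 1993.

\bibitem{La} H. Lamb, On the propagation of tremors over the surface of an elastic solid, {\it Philos. Trans. Roy. Soc. London A} 203 (1904), 1--42.

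\bibitem{Ma} A.S. Markus, {\it Introduction to the Spectral Theory of Polynomial Operator Pencils}, Amer. Math. Soc., 1988.

\bibitem{MNP} V. Maz'ya, S. Nazarov, B. Plamenevskij, {\it Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains}, Birkh\"auser, 2000.

\bibitem{MN} C.B. Morrey, L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, {\it Comm. Pure Appl. Math.} 10 (1957), 271--290.

\bibitem{NRT1} S.A. Nazarov, K. Ruotsalainen, J. Taskinen, Gaps in the essential spectrum of infinite periodic necklace-shaped elastic waveguide, {\it C. R. M\'ecanique} 337 (2009), 119--123.

\bibitem{NRT2} S.A. Nazarov, K. Ruotsalainen, J. Taskinen, Essential spectrum of a periodic elastic waveguide may contain arbitrarily many gaps, {\it Appl. Anal.} 89 (2010), 109--124.

\end{thebibliography}

\end{document}
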